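\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathfrak P}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\spn}{span}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\em Proof\/}\quad}{\hfill$\bullet$\medskip}

\title{The Lie algebra of classical mechanics\\ without elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Lie algebra of classical mechanics splits into an abelian algebra of
modified potentials and a free Lie algebra. McLachlan and Ryland stated this
theorem with a miscount, and McLachlan and Murua corrected it. We give a short
proof of the corrected theorem that needs neither Lazard elimination nor Hall
bases. The two generators are represented by a quadratic and a constant
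polynomial map, and evaluation at the origin reads off the decomposition. We
then recover the dimensions of the homogeneous subspaces and the entropy,
$1.8249111\dots$.
\end{abstract}

\section{Introduction. The theorem and its correction.}

The Hamiltonian of a simple mechanical system is the sum of a kinetic energy
$T$, quadratic in the momenta, and a potential energy $V$, independent of them.
A splitting method approximates its flow by composing the flows of $T$ and $V$,
and has one order condition for each independent iterated Poisson bracket of
these two functions \cite{mc-qu}. There are fewer such brackets than in a free
Lie algebra, because any two functions of position commute. For instance,
$\{V,\{V,T\}\}$ depends only on position, so its bracket with $V$ vanishes.

McLachlan and Ryland \cite{mc-ry} set out to find all the consequences of this
fact, and made the following definitions. All vector spaces are real.

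\begin{definition}
A Lie algebra is of class $\PP$ if it has a grading by {\rm degree},
$L=\bigoplus_{n\ge0}L_n$, with $[L_m,L_n]\subseteq L_{m+n-1}$, where $L_{-1}=0$.
\end{definition}

\begin{definition}
\label{def:free}
The {\rm Lie algebra of classical mechanics} $L_\PP(A,B)$ is the Lie algebra of
class $\PP$, generated by $A$ of degree 2 and $B$ of degree 0, with this
universal property: if $R$ is of class $\PP$, any choice of images of $A$ in
$R_2$ and of $B$ in $R_0$ extends to a homomorphism $L_\PP(A,B)\to R$.
\end{definition}

A second grading, by {\it order}, counts the letters $A$ and $B$ in a bracket.
If $c_n$ is the dimension of the subspace of order $n$, the {\it entropy} is
$\lim c_n^{1/n}$. We write $L(\X)$ for the free Lie algebra on a set $\X$.

The main theorem of \cite{mc-ry}, its Theorem 2, is the vector space
decomposition
\begin{equation}
\label{eq:main}
L_\PP(A,B)=\spn\Z\oplus L(A,\X),\qquad \X=[\Z,A].
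\end{equation}
The set $\Z=\bigcup_k\Z_k$ of `modified potentials' is obtained there from an
infinite sequence of Lazard eliminations, which leads to the recursion
\begin{equation}
\label{eq:it}
\Z_0=\emptyset,\quad \Y_0=\{B\},\quad \Z_{k+1}=\Z_k\cup\Y_k,\quad
\X_k=[\Z_k,A],\quad \Y_{k+1}=[\Y_k,\X_{k+1}].
\end{equation}
All the brackets so produced are counted as independent, and in that form the
theorem is false. On elements of degree 0, put $Z*Z'=[Z,[Z',A]]$. The Jacobi
identity gives
\begin{equation}
\label{eq:comm}
Z*Z'-Z'*Z=[[Z,Z'],A]=0.
\end{equation}
Now $\Y_2$ contains both $Z=(B*B)*B$ and $Z'=(B*B)*(B*B)$, so the element
$Z*Z'=Z'*Z$, of order 13, is counted twice in $\Y_3$. The dimensions from order
13 on, and the entropy $1.8254\dots$, are affected.

McLachlan and Murua \cite[Theorem 1]{mc-mu} corrected the error:
Eq.~(\ref{eq:main}) holds, with one element of $\Z$ for each {\it unordered}
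binary tree. This is the theorem we prove. Their argument is the simplest we
know of in the literature. It uses the theorem that generalized Hall sets are
bases of the free Lie algebra \cite{reutenauer}, for an ordering adapted to the
degree. It also needs a certain subset of the Hall elements to remain a basis in
the quotient $L_\PP(A,B)$, a step stated there without a separate proof. Our
proof uses nothing about free Lie algebras beyond their definition, and replaces
the question of independence by two differentiations.

The tools are not new. The correspondence between commutative algebras and
quadratic vector fields goes back to Markus \cite{markus}, and such vector
fields are already linked to binary trees in \cite[\S5.3]{mc-ry}. The algebra
$W$ below is a wreath product of Lie algebras (see \cite{co-ha}), and our
representation is in the spirit of the realization theorems of Guillemin and
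Sternberg \cite{gu-st} and Blattner \cite{blattner}. The closest construction is
a polynomial Hamiltonian in \cite[\S2.4]{mc-mu}, which is built from the Hall
basis once the structure theorem is known. Our contribution is to write down a
model in closed form beforehand and to deduce the structure theorem from it.

Section 2 contains the whole proof of Eq.~(\ref{eq:main}). Sections 3 and 4
derive the dimensions and the entropy, whose corrected values are due to
\cite{mc-mu}. Section 5 recovers the subsidiary statements of
\cite[Theorem 2]{mc-ry} and interprets the model as a mechanical system.

\section{Structure of $L_\PP(A,B)$.}

Let $\T$ be the set of unordered rooted binary trees. A tree is either the
single leaf $b$ or an unordered pair $uv=vu$ of trees, possibly equal, and $|u|$
denotes its number of leaves. Let $M$ be the vector space with basis $\T$, with
the product $uv$ extended bilinearly. It is the free commutative nonassociative
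algebra on $b$.

By Eq.~(\ref{eq:comm}), the rules $Z_b=B$ and $Z_{uv}=Z_u*Z_v$ define an element
$Z_u$ of degree 0 for each tree $u$. Put $X_u=[Z_u,A]$, and extend both
notations linearly to $u\in M$. Then
\begin{equation}
\label{eq:rel}
[Z_u,Z_v]=0,\qquad [Z_u,A]=X_u,\qquad [Z_u,X_v]=Z_{uv}.
\end{equation}
Let $F$ be the free Lie algebra on symbols $a$ and $\xi_u$ ($u\in\T$), with
$\xi_u$ also extended linearly to $u\in M$. Let $\iota\colon F\to L_\PP(A,B)$ be
the homomorphism with $\iota(a)=A$ and $\iota(\xi_u)=X_u$.

Our one tool is the space $W$ of pairs $(f,g)$ of polynomial maps
$f\colon M\to M$ and $g\colon M\to F$. A polynomial map is a finite sum of maps
$p\mapsto\beta(p,\dots,p)$ with $\beta$ multilinear, constants included. The
derivative
$$(\partial_f g)(p)=\frac{d}{ds}\Big|_{s=0}\,g\big(p+sf(p)\big)$$
is therefore purely algebraic. Define
\begin{equation}
\label{eq:W}
[(f,g),(f',g')]=\big(\partial_f f'-\partial_{f'}f,\ \
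\partial_f g'-\partial_{f'}g+[g,g']\big),
\end{equation}
where $[g,g']$ is taken pointwise. This is a Lie bracket. Indeed, the first
component is the usual bracket of vector fields, vector fields act by
derivations on the Lie algebra of $F$-valued maps, and Eq.~(\ref{eq:W}) is the
resulting semidirect product.

Moreover, $W$ is of class $\PP$. Give $M$ degree 0, and give a bracket of
generators of $F$ degree $j\ge1$ if it contains $a$ exactly $j-1$ times. A map
that is homogeneous of degree $i$ in $p$, with values of degree $j$, is given
degree $i+j$. Each term of Eq.~(\ref{eq:W}) then adds the degrees and subtracts
1. The elements of degree 0 are the constants $(u,0)$, and these commute.

\begin{theorem}
\label{th:main}
The linear map
$$\sigma\colon M\oplus F\to L_\PP(A,B),\qquad \sigma(u,y)=Z_u+\iota(y),$$
is bijective. Thus Eq.~(\ref{eq:main}) holds with $\Z=\{Z_u:u\in\T\}$ and
$\X=\{X_u:u\in\T\}$, and:
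\begin{enumerate}
\item The family $(Z_u)_{u\in\T}$ is a basis of the abelian subalgebra of degree
0. The order of $Z_u$ is $2|u|-1$.
\item The element $A$ and the family $(X_u)_{u\in\T}$ freely generate the sum of
the subspaces of positive degree. Each $X_u$ has degree 1 and order $2|u|$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Surjectivity.} Let $S$ be the image of $\sigma$, and let $N$ be the
subalgebra of all $Y$ with $[Y,S]\subseteq S$. By Eq.~(\ref{eq:rel}), $N$
contains $A$ and every $X_v$, so it contains $\iota(F)$. The identity
$$[B,[Y,Y']]=[[B,Y],Y']+[Y,[B,Y']]$$
now shows that $\{Y\in\iota(F):[B,Y]\in S\}$ is a subalgebra. It contains $A$
and every $X_v$, again by Eq.~(\ref{eq:rel}), so it is all of $\iota(F)$. Since
also $[B,Z_u]=0$, we have $B\in N$. Hence $N=L_\PP(A,B)$, that is, $S$ is an
ideal. It contains $A$ and $B$, so it is the whole algebra.

{\it Injectivity.} The elements
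\begin{equation}
\label{eq:rho}
\rho(A)=\big(\tfrac12\,pp,\ a+\xi_p\big),\qquad \rho(B)=(b,0)
\end{equation}
of $W$ have degrees 2 and 0. By Definition \ref{def:free} they determine a
homomorphism $\rho\colon L_\PP(A,B)\to W$. Bracketing with a constant $(u,0)$ is
differentiation in the direction $u$, so
$$[(v,0),\rho(A)]=(vp,\xi_v),\qquad [(u,0),(vp,\xi_v)]=(uv,0).$$
By induction on trees, $\rho(Z_u)=(u,0)$ and $\rho(X_u)=(up,\xi_u)$.

Now evaluate at $p=0$. If $f(0)=f'(0)=0$, all four derivative terms in
Eq.~(\ref{eq:W}) vanish there. So the pairs with $f(0)=0$ form a subalgebra, on
which $(f,g)\mapsto g(0)$ is a homomorphism to $F$. This subalgebra contains
$\rho(A)$ and $\rho(X_u)$, and the homomorphism sends them to $a$ and $\xi_u$.
Therefore $\rho(\iota(y))(0)=(0,y)$ for every $y\in F$, and
\begin{equation}
\label{eq:inverse}
\rho\big(\sigma(u,y)\big)(0)=(u,y).
\end{equation}
Thus $\sigma$ is injective. Properties 1 and 2 follow, since $\iota(F)$ lies in
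positive degrees and $Z_u$ contains $|u|$ letters $B$ and $|u|-1$ letters $A$.
\end{proof}

Eq.~(\ref{eq:inverse}) is also a rule for decomposing any given bracket. For
example,
$$\rho([[B,A],A])=\big(p(bp)-\tfrac12b(pp),\ \ \xi_{bp}+[\xi_b,a+\xi_p]\big).$$
Differentiating in the direction $b$ and putting $p=0$ gives $(0,\xi_{bb})$, so
$[B,[[B,A],A]]=X_{bb}$.

\section{Dimensions of the subspaces of each order.}

Let $x(t)=\sum_{u\in\T}t^{2|u|}$ count $\X$ by order, so that $x(t)/t$ counts
$\Z$. Since a tree is a leaf or an unordered pair of trees,
\begin{equation}
\label{eq:x}
x(t)=t^2+\tfrac12\big(x(t)^2+x(t^2)\big).
\end{equation}
The coefficients are the Wedderburn--Etherington numbers,
$$x(t)=t^2+t^4+t^6+2t^8+3t^{10}+6t^{12}+11t^{14}+23t^{16}+\cdots.$$

We use the generalized Witt formula \cite{ka-ki}, as do \cite{mc-ry,mc-mu}.
Suppose that the generators of a free Lie algebra have positive orders and are
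counted by a series $w(t)$, and write $-\log(1-w(t))=\sum\ell_nt^n$. Then its
subspace of order $n$ has dimension $\sum_{d|n}\mu(d)\ell_{n/d}/d$, where $\mu$
is the M\"obius function. By Theorem \ref{th:main},
\begin{equation}
\label{eq:cn}
c_n=[t^{n+1}]x(t)+\sum_{d|n}\frac{\mu(d)}{d}\,\ell_{n/d},\qquad
\sum_{n\ge1}\ell_nt^n=-\log\big(1-t-x(t)\big).
\end{equation}
The first values are shown in Table 1.

\begin{table}[ht]
\centering\small
\caption{Dimensions of $L_\PP(A,B)$ by order. The last four are given in
\cite{mc-ry} as 194, 321, 557, and 941.}
\medskip
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|rrrrrrrrrrrrrrrr|}
\hline
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\
\hline
$c_n$&2&1&2&2&4&5&10&14&25&39&69&110&193&320&555&938\\
\hline
\end{tabular}
\end{table}

\section{Growth of the dimensions and the value of the entropy.}

The growth of $c_n$ is governed by the smallest zero of $1-t-x(t)$. It can be
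located with the quadratic recurrence that is classically used, with starting
value 2, for the growth rate of binary trees \cite{otter},
\cite[\S5.6]{finch}.

\begin{theorem}
Let $e_0=1$ and $e_{k+1}=e_k^2+2$. Then $c_n\sim\alpha^{-n}/n$, where
\begin{equation}
\label{eq:bounds}
e_k<\alpha^{-2^k}<e_k+2/e_k\qquad\text{for all }k\ge1.
\end{equation}
In particular, the entropy of $L_\PP(A,B)$ is $1/\alpha=\lim e_k^{1/2^k}$.
\end{theorem}

\begin{proof}
There are at most as many unordered binary trees as ordered ones, and the latter
are counted by the Catalan numbers. Hence
\begin{equation}
\label{eq:catalan}
x(t)\le\tfrac12\big(1-\sqrt{1-4t^2}\,\big)\le2t^2\qquad(0\le t\le\tfrac12).
\end{equation}
Eq.~(\ref{eq:x}) can be written
\begin{equation}
\label{eq:square}
(1-x(t))^2=1-h(t),\qquad h(t)=2t^2+x(t^2).
\end{equation}
So $x=1-\sqrt{1-h}$ is a composition of series with nonnegative coefficients. It
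converges at $t=0.6$, because $h(0.6)\le0.72+0.2592<1$ by
Eq.~(\ref{eq:catalan}).

As $0.6+0.6^2+0.6^4>1$, there is an $\alpha\in(0,0.6)$ with
$\alpha+x(\alpha)=1$. This zero of $1-t-x(t)$ is simple, since $x'(\alpha)>0$.
There is no other in $|t|\le\alpha$, since every other point of that disk has
$\mathrm{Re}\,(t+x(t))<\alpha+x(\alpha)$. Thus $(1-t-x(t))/(1-t/\alpha)$ has an
analytic logarithm on a disk $|t|\le r$ with $\alpha<r<0.6$, and Cauchy's
estimate gives $\ell_n=\alpha^{-n}/n+O(r^{-n})$. The other terms of
Eq.~(\ref{eq:cn}) contribute $O(0.6^{-n})+O(n\alpha^{-n/2})$, so
$c_n\sim\alpha^{-n}/n$.

Finally, put $e(t)=(1-x(t))/t$. Then $e(\alpha)=1$, and Eq.~(\ref{eq:square})
says that $e(t^2)=e(t)^2+2$. With $s=\alpha^{2^k}$ we get $e(s)=e_k$, that is,
$1/s=e_k+x(s)/s>e_k$. For $k\ge1$ we have $s<\frac12$, so
Eq.~(\ref{eq:catalan}) gives $x(s)/s\le2s<2/e_k$.
\end{proof}

The sequence $e_k$ begins $1,3,11,123,15131$. Taking $k=4$ in
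Eq.~(\ref{eq:bounds}) gives
$$1.824911159<1/\alpha<1.824911161,$$
in agreement with the value $1.82491116005\dots$ of \cite{mc-mu}.

\section{Discussion}

\subsection{The finite stages of the elimination}

Theorem 2 of \cite{mc-ry} also describes the intermediate stages of
Eq.~(\ref{eq:it}). We have not needed these statements, but their corrected
forms follow from Theorem \ref{th:main}.

Give $b$ height 0. A tree of height $k+1$ is the product of one of height $k$
and one of height at most $k$. So, when Eq.~(\ref{eq:it}) is read as a recursion
for subsets of $L_\PP(A,B)$, the set $\Y_k$ consists of the $Z_u$ with $u$ of
height $k$, and $\Z_k$ of those with $u$ of height less than $k$. The orders in
$\Y_k$ range from $2k+1$, attained only by the tree $(\cdots((bb)b)\cdots)b$, to
$2^{k+1}-1$, attained only by the complete binary tree. In particular, $\Z_k$
and $\X_k$ agree with $\Z$ and $\X$ up to order $2k$.

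The sizes $m_k=|\X_k|=|\Z_k|$ satisfy $m_{k+1}=1+m_k(m_k+1)/2$. They are
$0,1,2,4,11,67,\dots$, in place of $0,1,2,4,12,108,\dots$. Their growth is found
as in \cite{aho-sloane}. The increasing sequence $\nu_k=(2m_k+1)/4$ satisfies
$\nu_{k+1}=\nu_k^2+11/16$. Summing the increments of $2^{-k}\log\nu_k$ shows
that it has a limit $\log\gamma$, with
$\nu_k\le\gamma^{2^k}\le\nu_k+1/\nu_k$. Hence
$m_k=\lfloor2\gamma^{2^k}\rfloor$ for large $k$.

There remains a statement about the free Lie algebra. Let
$\psi\colon L(A,B)\to L_\PP(A,B)$ be the quotient map, and lift each $Z_u$ and
$X_u$ to one bracket in $L(A,B)$. Then for $0\le k\le\infty$, with
$\Z_\infty=\Z$, $\X_\infty=\X$, and $\Y_\infty=\emptyset$, there is a set
$\mathcal K_k\subseteq\ker\psi$ such that
\begin{equation}
\label{eq:lift}
L(A,B)=\spn\Z_k\oplus L(A,\X_k,\Y_k,\mathcal K_k).
\end{equation}
To see this, consider the following subspaces $D\subseteq G$ of $L_\PP(A,B)$:
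\begin{align*}
G&=\spn(\Z\setminus\Z_k)\oplus\iota(F),\\
D&=\spn(\Z\setminus\Z_{k+1})\oplus\spn(\X\setminus\X_k)\oplus\iota([F,F]).
\end{align*}
The $Y$ with $[Y,G]\subseteq D$ form a subalgebra, which contains $A$ and $\X$
by Eq.~(\ref{eq:rel}). As the $Z_u$ commute, $[G,G]\subseteq D$, and
Eq.~(\ref{eq:rel}) also gives the reverse inclusion. So $G$ is a subalgebra, and
$A,\X_k,\Y_k$ form a basis of $G/[G,G]$.

The subalgebra $H=\psi^{-1}(G)$ is graded by order and is complementary to
$\spn\Z_k$. The kernel of $H/[H,H]\to G/[G,G]$ is the image of $\ker\psi$, so a
set $\mathcal K_k$ of homogeneous elements of $\ker\psi$ completes $A,\X_k,\Y_k$
to a basis of $H/[H,H]$. Eq.~(\ref{eq:lift}) now follows from the graded form of
the Shirshov--Witt theorem \cite[\S2.2]{reutenauer}: a graded subalgebra $H$ of
a free Lie algebra is freely generated by any homogeneous elements that form a
basis of $H$ modulo $[H,H]$.

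\subsection{Mechanical interpretation of the model}

Conjecture 1 of \cite{mc-ry} says that no nonzero $Y\in L_\PP(A,B)$ vanishes on
every simple mechanical system. It is treated in \cite[Theorem 2]{mc-mu} by
means of a technical proposition whose proof is omitted. It also follows from
Eq.~(\ref{eq:inverse}), on reading $p$ as a momentum.

Let $Y=\sigma(u,y)\ne0$ involve only orders up to $n$. Transfer the grading by
order to $M$ and $F$ through $\sigma$, and factor out from each the ideal
spanned by the elements of order greater than $n$. The map $\xi$ descends to the
quotients, which are finite dimensional; we keep the names $M$ and $F$ for them.
The construction of $W$ and $\rho$ is unchanged, and still gives
$\rho(Y)(0)=(u,y)\ne0$.

Let $\Gamma$ be a Lie group with Lie algebra $F$. The momenta $J_z$ ($z\in F$)
of its right-invariant vector fields are fibrewise linear functions on
$T^*\Gamma$, with $\{J_z,J_{z'}\}=J_{[z,z']}$. Let $q\in M^*$ be the position
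conjugate to $p$, with $\{q_i,p_j\}=\delta_{ij}$. Comparison with
Eq.~(\ref{eq:W}) shows that
$$(f,g)\mapsto\langle q,f(p)\rangle+J_{g(p)}$$
embeds $W$ in the Lie algebra of functions on $T^*(M^*\times\Gamma)$. Adjoin a
cyclic coordinate with momentum $p_0$, and set
$$T=\tfrac12\langle q,pp\rangle+J_{\xi_p}+p_0J_a,\qquad V=\langle q,b\rangle.$$
(Terms of these three kinds also occur in the Hamiltonian of
\cite[\S2.4]{mc-mu}.) Then $T$ is a quadratic form in the momenta. On $p_0=1$
the function $Y(T,V)$ is the image of $\rho(Y)$, so it is nonzero at some point
of phase space.

To make the kinetic energy positive definite, let $T_0$ be that of any
Riemannian metric. The value of $Y(T+\lambda T_0,V)$ at the chosen point is a
polynomial in $\lambda$ which is nonzero at $\lambda=0$, and hence for all large
$\lambda$. For large $\lambda$ the form $T+\lambda T_0$ is also positive
definite over a neighbourhood of the corresponding configuration. That
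neighbourhood carries a simple mechanical system on which $Y$ does not vanish.

The argument gives no control of the curvature of this metric. It therefore does
not address the conjecture of \cite{mc-mu} that Euclidean metrics already
suffice.

\end{document}
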